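\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\e{{\mathbf e}}
\def\eps{\varepsilon}
\def\wh{\widehat}

\begin{document}

\title[Dirichlet heat kernels without scaling conditions]{Estimates of Dirichlet heat kernels for unimodal L\'evy processes without scaling conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two-sided Dirichlet heat kernel estimates in $C^{1,\mathrm{Dini}}$ open sets for every isotropic unimodal L\'evy process that is not compound Poisson. This class contains all subordinate Brownian motions with unbounded Laplace exponent. The two bounds are values of one explicit function, taken at the same time and at comparable distances, and the constants do not depend on the process. We also prove a conjecture of Bogdan, Grzywny and Ryznar on the mean exit time of isotropic L\'evy processes from balls.
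\end{abstract}

\maketitle

\section{Introduction}

The Dirichlet heat kernel $p_D(t,x,y)$ of a L\'evy process $X$ in an open set $D$ is the density of $X_t$ on the event that $X$ has stayed in $D$ up to time $t$. It is rarely known in closed form, and much work has gone into estimating it from both sides.

For stable processes this was done in \cite{CKS10} for $C^{1,1}$ sets, and in \cite{BGR10} in the form of an approximate factorization. The papers \cite{BGR14,CKS14} treat rotationally symmetric processes with weak scaling orders strictly between $0$ and $2$. Kim and Mimica \cite{KM} reached order $2$ for subordinate Brownian motions, under scaling conditions on $H(\lambda)=\phi(\lambda)-\lambda\phi'(\lambda)$, where $\phi$ is the Laplace exponent of the subordinator. Gaussian components are treated in \cite{BK,CKS16,W}. Cho, Kang and Kim \cite{CKK} reached order $0$, under scaling and smoothness conditions on the L\'evy density. On the side of the domain, Cho and Song \cite{CS} identified $C^{1,\mathrm{Dini}}$ as the optimal regularity for the standard boundary decay of stable operators. Grube and Ros-Oton \cite{GR} obtained elliptic boundary estimates under a Dini-type condition for all symmetric symbols comparable to $|\xi|^{2s}$.

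Each of these results prescribes the behavior of the process at small scales. The purpose of this paper is to remove all such assumptions for unimodal processes.

We write $B(x,r)$ for the open ball, $B_r:=B(0,r)$, and $|B_r|$ for its volume. For an open set $D$, $\tau_D$ is the first exit time, $\delta_D(x):=\mathrm{dist}(x,D^c)$, and $d_D(x,y)$ is the infimum of the lengths of curves in $D$ from $x$ to $y$.

Let $X$ be an isotropic L\'evy process in $\R^d$, $d\ge1$, with characteristic exponent
\[
\psi(\xi)=\sigma^2|\xi|^2+\int(1-\cos \xi\cdot z)\,\nu(dz).
\]
{\it We always assume that $X$ is not compound Poisson}, that is, $\sigma>0$ or $\nu(\R^d)=\infty$. The process is {\it unimodal} if $\nu(dz)=j(|z|)dz$ with $j$ non-increasing and right-continuous. Subordinate Brownian motions are unimodal. A unimodal process has a transition density $p(t,x)=p(t,|x|)$ which is non-increasing in $|x|$ and may be infinite at $0$. Moreover,
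\[
j(r)=\int_{(r,\infty)}|B_a|^{-1}\,\Pi(da)
\]
for a unique measure $\Pi$ on $(0,\infty)$. Thus each jump of $X$ may be given a {\it radius} $a$, with intensity $\Pi(da)$, so that the jump is uniformly distributed in $B_a$. Put
\begin{gather*}
L(a):=\Pi((a,\infty)),\qquad m(a):=\sigma^2+\int_{(0,a]}s^2\,\Pi(ds),\\
h_a(r):=\frac{\sigma^2}{r^2}+\int_{(0,a]}\Big(1\wedge\frac{s^2}{r^2}\Big)\Pi(ds),\qquad
\Psi_a(t,x):=\frac1{\sqrt{1+t\,h_a(\delta_D(x))}},
\end{gather*}
and let $h:=h_\infty$, $\Psi:=\Psi_\infty$. Then $h(r)$ is comparable to $\psi(1/r)$. For a subordinate Brownian motion, $\Psi(t,x)$ is therefore comparable to the usual factor $1\wedge(t\phi(\delta_D(x)^{-2}))^{-1/2}$.

Let $\theta=\theta(t,a)$ be the unique positive solution of
\[
t\,\Gamma_a(\theta/a)=\theta,\qquad\text{where}\quad
\Gamma_a(\lambda):=\sigma^2\lambda^2+\int_{(0,a]}(\cosh\lambda s-1)\,\Pi(ds).
\]
For Brownian motion, $\theta=a^2/(\sigma^2t)$. Our estimates are written in terms of
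\begin{equation}\label{e:q}
\begin{gathered}
q(t,x,y;r):=W(r)\,e^{-tL(r)-\theta(t,r)}+\int_{(r,\infty)}W(a)\,d\big(e^{-tL(a)}\big),\\
W(a)=W(t,x,y;a):=\frac{\Psi_a(t,x)\,\Psi_a(t,y)}{(a^2+t\,m(a))^{d/2}}.
\end{gathered}
\end{equation}
Note that $e^{-tL(a)}$ is the distribution function of the largest radius up to time $t$.

\begin{defn}\label{d:dini}
Let $R>0$, and let $\omega:[0,1]\to[0,\infty)$ be non-decreasing with $\int_0^1\omega(s)s^{-1}ds<\infty$. Put $g(r):=r\omega(r/R)$. An open set $D$ is a {\it Dini set with characteristics $(R,\omega)$} if for every $z\in\partial D$ there is a unit vector $n_z$ such that, for $y\in B(z,R)$,
\[
(y-z)\cdot n_z>g(|y-z|)\ \Rightarrow\ y\in D,\qquad
(y-z)\cdot n_z\le-g(|y-z|)\ \Rightarrow\ y\notin D.
\]
\end{defn}

This covers $C^{1,1}$, $C^{1,\alpha}$ and $C^{1,\mathrm{Dini}}$ open sets. The following is our main result.

\begin{thm}\label{t:main}
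Let $X$ be unimodal, let $D\subset\R^d$ be a Dini set with characteristics $(R,\omega)$, and let $M\ge1$. There are constants $C_1,C_2\ge1$, depending only on $d,\omega,M$, such that the following hold whenever $t\,h(R)\le M$ and $x,y\in D$ are distinct.

\noindent(a) $p_D(t,x,y)\le C_1\,q\big(t,x,y;|x-y|/(96\sqrt d)\big)$.

\noindent(b) If $d_D(x,y)\le MR$, then $p_D(t,x,y)\ge C_1^{-1}q\big(t,x,y;C_2\,d_D(x,y)\big)$.
\end{thm}

In a bounded connected Dini set, $d_D(x,y)$ is comparable to $|x-y|$, and a suitable $M$ covers all of $(0,T]\times D\times D$. For a half-space or $\R^d$, we may take $\omega=0$ and $R$ arbitrarily large. The estimates are then global, with constants depending only on $d$. We also obtain bounds in the familiar factorized form.

\begin{thm}\label{t:fact}
In the setting of Theorem \ref{t:main} there is $C_3=C_3(d,\omega,M)$ such that
\begin{align}
p_D(t,x,y)&\le C_3\,\Psi(t,x)\Psi(t,y)\,p\big(t/2,\,|x-y|/24\big),\label{e:fu}\\
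p_D(t,x,y)&\ge C_3^{-1}\Psi(t,x)\Psi(t,y)\,p\big(t,\,C_3d_D(x,y)\big)\quad\text{if }d_D(x,y)\le MR.\label{e:fl}
\end{align}
\end{thm}

One would like to have $p(t,|x-y|)$ on both sides, but this is false. Section \ref{s:ex} shows that neither the change of time nor the change of distance can be omitted from \eqref{e:fu}. It also shows that the restriction on $d_D$ cannot be omitted from \eqref{e:fl}.

The boundary estimate behind these theorems does not need unimodality. For an isotropic process that is not unimodal, we define $h$, and hence $\Psi$, by
\begin{equation}\label{e:h}
h(r):=\sigma^2r^{-2}+\int(1\wedge|z|^2r^{-2})\,\nu(dz).
\end{equation}
For unimodal processes the two definitions are comparable, with constants depending on $d$.

\begin{thm}\label{t:surv}
Let $X$ be isotropic and let $D$ be a Dini set with characteristics $(R,\omega)$. If $d=2$ and $X$ is not unimodal, assume that $\int_0^1\sqrt{\omega(s)}\,s^{-1}ds<\infty$. Then
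\[
\P_x(\tau_D>t)\asymp\Psi(t,x),\qquad x\in D,\quad t\,h(R)\le M,
\]
with constants depending only on $d,\omega,M$. Also, with constants depending only on $d$,
\begin{equation}\label{e:ball}
\E_x\tau_{B_r}\asymp\big(h(r)\,h(r-|x|)\big)^{-1/2},\qquad |x|<r.
\end{equation}
\end{thm}

The lower bound in \eqref{e:ball} was conjectured in \cite[Section 1]{BGR15}. It is proved there for unimodal processes under a Harnack-type condition on the derivative of the renewal function, with a constant that depends on that condition. We do not know whether the square root is needed in the planar non-unimodal case.

We now specialize to the processes of \cite{KM}. For $c>0$, put
\[
k_c(t,r):=\phi^{-1}(1/t)^{d/2}\wedge\Big(\frac{tH(r^{-2})}{r^d}+\phi^{-1}(1/t)^{d/2}e^{-cr^2\phi^{-1}(1/t)}\Big).
\]

\begin{cor}\label{c:KM}
Let $X$ be a subordinate Brownian motion whose subordinator has no drift. Suppose that, for some $\gamma>0$, $\delta<2$, $\lambda_0\ge0$ and $C\ge1$,
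\[
C^{-1}s^\gamma\le H(s\lambda)/H(\lambda)\le Cs^\delta,\qquad s\ge1,\ \lambda>\lambda_0.
\]
Let $D$ be a Dini set and $T>0$. Then there are $c_1,\dots,c_5>0$ such that, for $x,y\in D$:

\noindent(a) For $t\le T$,
\[
p_D(t,x,y)\le c_1\Psi(t,x)\Psi(t,y)\,p(t,|x-y|/3)\le c_2\Psi(t,x)\Psi(t,y)\,k_{c_3}(t,|x-y|).
\]
(b) If $D$ is bounded or $\lambda_0=0$, then $p_D(t,x,y)\ge c_4\Psi(t,x)\Psi(t,y)\,k_{c_5}(t,|x-y|)$ for $t\le T$.

\noindent(c) If $D$ is bounded, then $p_D(t,x,y)\asymp e^{-\lambda^Dt}\big(\phi(\delta_D(x)^{-2})\phi(\delta_D(y)^{-2})\big)^{-1/2}$ for $t\ge T$, where $\lambda^D$ is the principal Dirichlet eigenvalue.
\end{cor}

These are the conclusions of \cite[Theorem 1.3]{KM}, with $C^{1,1}$ relaxed to Dini and with three hypotheses removed: that $\gamma>1/2$ when $\delta\ge1$, that $j(r)\le cj(r+1)$ for $r>1$, and that the path distance is comparable to the Euclidean one.

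The paper is organized as follows. Section 2 collects estimates in $\R^d$ and decomposes $p_D$ according to the largest radius. Section 3 proves Theorem \ref{t:surv}. As in \cite{GR}, where the idea is traced to Ladyzhenskaya and Ural'tseva, we approximate $D$ by shifted half-spaces on a geometric sequence of scales. The new point is that each shift is made at a stopping time at which the position is a mixture of uniform distributions on spheres. As a result, no Harnack inequality and no regularity of the renewal function is needed. Sections 4 and 5 contain the upper and lower bounds, Section 6 proves Corollary \ref{c:KM}, and Section 7 gives examples.

The letters $c,C$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. In Sections 2--5 the constants never depend on the process, so each result applies also to the auxiliary processes that we introduce. A superscript $Y$ marks a quantity belonging to a process $Y$.

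\section{Preliminary estimates in $\R^d$}

We use without comment that $h$ is non-increasing and that $r^2h(r)$ is non-decreasing. We also use that $\Psi(t,x)\le\Psi(s,x)\le\sqrt{t/s}\,\Psi(t,x)$ for $s\le t$.

\begin{lemma}\label{l:iso}
Let $X$ be isotropic in $\R^n$, with last coordinate $Z$. With constants depending only on $n$:

\noindent(a) $\P_0(y+Z_s>0\text{ for all }s\le t)\asymp(1+th(y))^{-1/2}$ for $y,t>0$.

\noindent(b) $\E_0\tau_{B_r}\le C/h(r)$, and $\P_0(\tau_{B_r}\le\tau)\le Ch(r)\E_0\tau$ for every stopping time $\tau$.

\noindent(c) $\P_0(\tau_{B_r}>t)\ge ce^{-Cth(r)}$.
\end{lemma}

\begin{proof}
Part (a) is \cite[Propositions 2.4 and 2.6]{BGR15}, and the first bound in (b) is from \cite{P}. For the second, fix a smooth $f:\R^n\to[0,1]$ with $f(0)=0$ and $f=1$ off $B_1$. The generator applied to $f(\cdot/r)$ is bounded by $Ch(r)$. Apply Dynkin's formula at $\tau\wedge\tau_{B_r}$.

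Part (c) is also known; see \cite[Proposition 5.2]{GRT}. Put $\eps=r/(4\sqrt n)$, and use (b) to choose $t_0=c/h(r)$ with $\P_0(\tau_{B_\eps}>t_0)\ge1/2$. The law of $X$ is invariant under sign changes of coordinates. So in each interval of length $t_0$, with conditional probability at least $2^{-n-1}$, the process moves less than $\eps$ and no coordinate increment has the same strict sign as that coordinate had at the start of the interval. While this keeps happening, $X_{kt_0}\in[-\eps,\eps]^n$ and $X$ stays in $B_r$.
\end{proof}

For the rest of this section $X$ is unimodal. The kernel $p_D$ is given by Hunt's formula. It is symmetric and has the semigroup property, and $p(t,\cdot)$ is continuous with values in $[0,\infty]$; see \cite[Section 1]{BGR14}. Since $p(s,r)\le|B_r|^{-1}$, dominated convergence shows that $p_D(t,x,\cdot)$ is continuous on $D$ in the same sense. So it suffices to prove kernel inequalities for almost every $y$.

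Let $\wh X$ be the isotropic process in $\R^{d+2}$ with Gaussian coefficient $\sigma$ whose jumps have length $a$ with intensity $\Pi(da)$. The uniform distribution on a sphere in $\R^{d+2}$ projects to the uniform distribution on the ball of the same radius in $\R^d$. Hence $X$ is the projection of $\wh X$, and the function \eqref{e:h} of $\wh X$ equals $h$. We call $\wh X$ the {\it lift} of $X$; compare \cite[Theorem 1.5]{KR}.

Let $X^a$ be $X$ with all jumps of radius greater than $a$ removed, and let $p^a,p^a_D$ be its kernels. Its function $h$ is $h_a$. We have $h_a(r)\le m(a)/r^2$, with equality for $r\ge a$.

\begin{lemma}\label{l:uni}
(a) $\sup_z\P_0(X_t\in B(z,r))\le C(1+th(r))^{-d/2}$.

\noindent(b) $p(2t,2r)\le2p(t,r)$.

\noindent(c) If $0<r'<r$ and $uh(r-r')\le A$, then $p(s,r)\le C_Ap(s+u,r')$ and $uj(r)\le C_Ap(u,r')$.
\end{lemma}

\begin{proof}
(a) For $U$ uniform in $B_s$ we have $1-\E\cos\xi\cdot U\asymp1\wedge s^2|\xi|^2$. So $\psi(\xi)\asymp h(1/|\xi|)$, and $\psi(\xi)\ge cr^2|\xi|^2h(r)$ for $|\xi|\le1/r$. Now use Esseen's inequality, which bounds the left side by $Cr^d\int_{|\xi|\le1/r}e^{-t\psi(\xi)}d\xi$.

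(b) In the convolution $p(t,\cdot)*p(t,\cdot)$, one of the two arguments has length at least $r$.

(c) We have $p(s+u,r')\ge p(s,r)\P_0(|X_u|\le r-r')$. Keeping only the paths with exactly one radius greater than $r$ gives $p(u,r')\ge ue^{-uL(r)}j(r)\P_0(|X^r_u|\le r-r')$. Apply Lemma \ref{l:iso}(c).
\end{proof}

The function $\Gamma_a(\lambda)/\lambda^2$ is non-decreasing and at least $m(a)/2$. It is at most $m(a)$ when $\lambda\le1/a$. Consequently,
\begin{equation}\label{e:theta}
\frac{t\,m(a)}{a^2}\le\frac2{\theta(t,a)},\qquad\text{and}\qquad
\frac{t\,m(a)}{a^2}\ge\frac1{\theta(t,a)}\quad\text{if }\theta(t,a)\le1.
\end{equation}

\begin{lemma}\label{l:trunc}
For $t/2\le s\le t$ we have $p^b(s,4\sqrt d\,b)\le C(b^2+tm(b))^{-d/2}e^{-\theta(t,b)}$.
\end{lemma}

\begin{proof}
Write $\theta=\theta(t,b)$. If $\theta\le1$, use $p^b(s,b)\le|B_b|^{-1}\P_0(|X^b_s|\le b)$ and Lemma \ref{l:uni}(a). If $\theta>1$, then $tm(b)\le2b^2$ by \eqref{e:theta}. Each coordinate $Z$ of $X^b_s$ satisfies $\E e^{\lambda Z}\le e^{t\Gamma_b(\lambda)}$. Taking $\lambda=\theta/b$, we get
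\[
p^b(s,4\sqrt d\,b)\le Cb^{-d}\,\P_0(|X^b_s|\ge2\sqrt d\,b)\le Cb^{-d}e^{-2\theta+\theta}.\qedhere
\]
\end{proof}

We next decompose $p_D$ at the jump of largest radius. For a unimodal process $Y$, put
\[
I_a^Y(t,x,y):=\frac1{t|B_a|}\int_0^t\iint_{|u-v|<a}p_D^Y(s,x,u)\,p^Y_D(t-s,v,y)\,du\,dv\,ds.
\]
To break ties, give the jumps of $X$ independent uniform marks $w\in(0,1)$, and order them first by radius and then by mark. The radius and mark of the maximal jump in $[0,t]$ have distribution
\[
\mu_t(da,dw):=t\,e^{-tL(a)-\xi}\,\Pi(da)\,dw,\qquad\xi:=t(1-w)\Pi(\{a\}),
\]
and its time is uniform in $[0,t]$. Given this jump, the rest of the path is that of the process $Y_{a,w}$ obtained by replacing $\Pi$ with $\Pi|_{(0,a)}+w\Pi(\{a\})\delta_a$. Hence, for every $b>0$ and almost every $y$,
\begin{equation}\label{e:dec}
p_D(t,x,y)=e^{-tL(b)}p^b_D(t,x,y)+\int_{(b,\infty)\times(0,1)}I_a^{Y_{a,w}}(t,x,y)\,\mu_t(da,dw).
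\end{equation}
The $a$-marginal of $\mu_t$ is $d(e^{-tL(a)})$. Given $a$, the variable $\xi$ is stochastically smaller than a standard exponential variable. Moreover,
\[
W(a)\le W^{Y_{a,w}}(a)\le(1+\xi)^{1+d/2}W(a).
\]
Therefore
\begin{equation}\label{e:ties}
\int_{(b,\infty)\times(0,1)}W^{Y_{a,w}}(a)\,\mu_t(da,dw)\asymp\int_{(b,\infty)}W(a)\,d\big(e^{-tL(a)}\big).
\end{equation}

\section{Key estimates}

In this section $X$ is isotropic in $\R^n$ and $V:=h^{-1/2}$. Thus $V$ is non-decreasing and $V(r)/r$ is non-increasing. Let $\alpha=1/2$ if $n=2$, and $\alpha=1$ otherwise. We assume that $D\subset\R^n$ is a Dini set with
\begin{equation}\label{e:norm}
\omega(1)^\alpha+\int_0^1\omega(s)^\alpha\frac{ds}s\le\eps_0.
\end{equation}
Here $\eps_0=\eps_0(n)\le1/100$ is fixed in the proof of Lemma \ref{l:key}. If the integral is merely finite, we obtain \eqref{e:norm} by replacing $(R,\omega)$ with $(\kappa_0R,\omega(\kappa_0\,\cdot))$ for a small $\kappa_0=\kappa_0(n,\omega)$. In our theorems this only changes $M$ to $M/\kappa_0^2$. For $n=1$ we may and do take $\omega=0$. Note that \eqref{e:norm} gives $\omega(s)\le\eps_0/\log(1/s)$.

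\begin{lemma}\label{l:geo}
(a) If $z\in\partial D$ is nearest to $x\in D$, then $x=z+\delta_D(x)n_z$.

\noindent(b) $B(z+sn_z,s/2)\subset D$ for $z\in\partial D$ and $s\le R/2$. For $x\in D$ and $r\le R$, the set $D\cap B(x,r)$ contains a ball of radius $r/4$.

\noindent(c) For each $A\ge1$ there is $\kappa(A)\in(0,1/16)$ with the following property. If $a\le\kappa(A)R$, $\delta_D(u)\wedge\delta_D(v)\ge4a$ and $|u-v|\le Aa$, then $\delta_D\ge2a$ on the segment $[u,v]$.

\noindent(d) $d_D(x,y)\le33|x-y|$ for $x,y\in D$ with $|x-y|\le\kappa(17)R$.
\end{lemma}

\begin{proof}
(a) Otherwise there is a unit vector $e$ with $e\cdot(x-z)>0>e\cdot n_z$. For small $s$, the point $z+se$ lies in $B(x,\delta_D(x))$. It also lies outside $D$, because $\omega(0+)=0$.

(b) The first claim follows from $g(3s/2)\le s/2$. For the second, take $B(x,r/4)$ if $\delta_D(x)\ge r/4$. Otherwise use the first claim with $s=r/2$ and $z$ nearest to $x$.

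(c) Choose $\kappa(A)$ so that $(A+6)a\le R$ and $g((A+6)a)\le a$. If the claim fails, some $z\in\partial D$ is within distance $2a$ of $[u,v]$. Then $B(u,4a)\subset D\cap B(z,(A+6)a)$, which forces $(u-z)\cdot n_z\ge3a$. The same holds for $v$, and hence on all of $[u,v]$. This is a contradiction.

(d) Let $r=|x-y|$. If $\delta_D(x)<4r$, move $x$ along the normal to $z+8rn_z$, and do the same for $y$. Then apply (b), and (c) with $a=r$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{l:key}
Let $x\in D$ with $\delta:=\delta_D(x)\le R/32$. There are stopping times $\zeta^-\le\zeta^+$ and $S=\tau_{B(x,s)}$, with $s>R/8$, such that $\zeta^-\wedge S\le\tau_D$ and $\tau_D\wedge S\le\zeta^+$. They satisfy
\begin{gather}
\P_x(\zeta^+>t)\le\frac{CV(\delta)}{\sqrt t}\quad(t>0),\qquad
\P_x(\zeta^+\ge S)\le\frac{CV(\delta)}{V(R)},\label{e:z+}\\
\P_x(\zeta^->t)\ge\frac{cV(\delta)}{\sqrt t}\quad(t\ge V(\delta)^2),\label{e:z-}
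\end{gather}
with constants depending only on $n$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:geo}(a), we may assume that $0$ is a nearest boundary point, with normal $e_n$, and that $x=\delta e_n$. Let $Z$ be the last coordinate of $X$.

{\it Step 1: moving barriers.} Put $s_k=4^k\delta$ and $S_k=\tau_{B(x,s_k)}$. Let $k_*$ be the largest integer with $32s_{k_*}\le R$. Put $S=S_{k_*+2}$, and $b_k=g(32s_k)$ for $0\le k\le k_*$. By \eqref{e:norm},
\begin{equation}\label{e:sum}
b_k\le s_k/2,\qquad\sum_{k=0}^{k_*}(b_k/s_k)^\alpha\le64\eps_0.
\end{equation}
Let $T_0=0$. For $k\ge1$, let $T_k=S_k$ if $|X_{S_k}-X_{S_k-}|\ge2s_k$, and otherwise let
\[
T_k=\inf\{t>S_k:|X_t-X_{S_k}|\ge s_k\}.
\]
In the second case $|X_{S_k}-x|<3s_k$. So in both cases $S_k\le T_k\le S_{k+1}$.

Put $b(t)=b_k$, where $k\le k_*$ is the largest index with $T_k\le t$. If $t<S$, then $t<S_{k+2}$ for this $k$. Hence $|X_t|<32s_k\le R$ and $g(|X_t|)\le b(t)$. Define
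\[
\zeta_k^\pm=\inf\{t\ge0:Z_t\pm(b(t)\wedge b_k)\le0\},\qquad\zeta^\pm=\zeta^\pm_{k_*}.
\]
Then $\zeta_k^\pm\le\zeta^+$ for all $k$, and Definition \ref{d:dini} gives the asserted relations with $\tau_D$.

{\it Step 2: the cost of one shift.} Let $\e_\lambda$ be an independent exponential time with rate $\lambda$, and put
\[
u(y)=\P_0\big(\inf\{t\ge0:y+Z_t\le0\}>\e_\lambda\big).
\]
The function $u$ is non-decreasing and vanishes on $(-\infty,0]$. By Lemma \ref{l:iso}(a), $u(y)\asymp1\wedge\sqrt\lambda V(y)$ for $y>0$. The strong Markov property gives $1-u(y+y')\ge(1-u(y))(1-u(y'))$ for $y,y'>0$, so $u$ is subadditive.

Let $1\le k\le k_*$ and $f(y)=u(y+b_k)-u(y-b_k)$. The barriers defining $\zeta_k^\pm$ and $\zeta_{k-1}^\pm$ agree before $T_k$, and both are constant from $T_k$ on. By the strong Markov property at $T_k$,
\begin{equation}\label{e:shift}
\big|\P_x(\zeta_k^\pm>\e_\lambda)-\P_x(\zeta_{k-1}^\pm>\e_\lambda)\big|\le\E_x\big[f(Z_{T_k});\,\zeta^+\ge S_k\big].
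\end{equation}

Let $\bar f$ be the supremum of the averages of $z\mapsto f(z_n)$ over spheres of radius $\ell\ge s_k$ whose center is within distance $3s_k$ of $x$. We claim that the right side of \eqref{e:shift} is at most $\bar f\,\P_x(\zeta^+\ge S_k)$.

On $\{T_k>S_k\}$, the increment $X_{T_k}-X_{S_k}$ is independent of the past at $S_k$, is rotation invariant, and has length at least $s_k$. This gives the claim on that event. Next, any jump of length at least $2s_k$ at a time $t\le S_k$ leaves $B(x,s_k)$. So by the L\'evy system formula, the contribution of $\{T_k=S_k\}$ equals
\[
\E_x\int_0^{S_k\wedge\zeta^+}\int_{|z|\ge2s_k}f(Z_t+z_n)\,\nu(dz)\,dt.
\]
Since $\nu$ is rotation invariant, this is at most $\bar f$ times the same expression with $f$ replaced by $1$. That expression equals $\P_x(T_k=S_k\le\zeta^+)$. The claim follows.

We now show that
\begin{equation}\label{e:fbar}
\bar f\le C\sqrt\lambda\,V(s_k)\,(b_k/s_k)^\alpha.
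\end{equation}
If $n=1$, then $f=0$. In general, $z_n\le5\ell$ on the spheres in question, and
\[
\frac1\ell\int_{-\infty}^{5\ell}f(y)\,dy\le\frac{2b_ku(6\ell)}\ell\le C\sqrt\lambda\,V(s_k)\frac{b_k}{s_k}.
\]
For $n\ge3$, the density of $z_n$ on a sphere of radius $\ell$ is at most $C/\ell$, and \eqref{e:fbar} follows. For $n=2$, put $\eta=(b_k/s_k)^{1/2}$. The density is at most $C/(\eta\ell)$ outside two arcs of total mass at most $C\eta$. On these arcs we use $f\le u(2b_k)\le C\sqrt\lambda V(s_k)$. This proves \eqref{e:fbar}.

{\it Step 3: summing the shifts.} Put $N=\sup_{\lambda>0}\lambda^{-1/2}\P_x(\zeta^+>\e_\lambda)$. It is finite, because $\P_x(\zeta^+>\e_\lambda)\le u(\delta+b_{k_*})$. We have $\E_x[\zeta^+\wedge\e_{\lambda'}]=\P_x(\zeta^+>\e_{\lambda'})/\lambda'$. So Lemma \ref{l:iso}(b) with $\lambda'=h(s_k)$ gives, for all $k\ge1$,
\begin{equation}\label{e:reach}
\P_x(\zeta^+\ge S_k)\le\P_x(\zeta^+>\e_{\lambda'})+\P_x(S_k\le\zeta^+\wedge\e_{\lambda'})\le CN/V(s_k).
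\end{equation}
Summing \eqref{e:shift} over $k$, and using \eqref{e:sum}, \eqref{e:fbar} and \eqref{e:reach}, we obtain
\begin{equation}\label{e:total}
\big|\P_x(\zeta^\pm>\e_\lambda)-u(\delta\pm b_0)\big|\le C\eps_0\sqrt\lambda\,N\qquad\text{for all }\lambda>0.
\end{equation}
Thus $N\le CV(\delta)+C\eps_0N$. For small $\eps_0$ this gives $N\le CV(\delta)$. Now \eqref{e:z+} follows from \eqref{e:reach} and from $(1-e^{-1})\P_x(\zeta^+>t)\le\P_x(\zeta^+>\e_{1/t})$.

For $\lambda\le h(\delta)$ we have $u(\delta-b_0)\ge c\sqrt\lambda V(\delta)$. After decreasing $\eps_0$, \eqref{e:total} gives $\P_x(\zeta^->\e_\lambda)\ge c\sqrt\lambda V(\delta)$. Hence
\[
\P_x(\zeta^->t)\ge\P_x(\zeta^->\e_\lambda)-\lambda\int_0^t\P_x(\zeta^+>s)\,ds\ge V(\delta)\big(c\sqrt\lambda-C\lambda\sqrt t\big).
\]
Taking $\lambda$ to be a small multiple of $1/t$ proves \eqref{e:z-}.
\end{proof}

\begin{prop}\label{p:surv}
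There are constants $c,C,c_0,\Lambda$, depending only on $n$ and with $c_0<1<\Lambda$, such that the following hold for $x\in D$, $t>0$ and $a\le R$.

\noindent(a) $\P_x(\tau_D>t)\le CV(\delta_D(x))\big(t^{-1/2}+V(R)^{-1}\big)$.

\noindent(b) If $th(a)\le c_0$, then $\P_x\big(\tau_{D\cap B(x,a)}>t,\ th(\delta_D(X_t))\le\Lambda\big)\ge c\Psi(t,x)$.

\noindent(c) $\P_x(\tau_{D\cap B(x,a)}>t)\ge c\Psi(t,x)e^{-Cth(a)}$.
\end{prop}

\begin{proof}
Write $\delta=\delta_D(x)$ and $U=D\cap B(x,a)$.

(a) This is trivial if $\delta>R/32$. Otherwise $\{\tau_D>t\}\subset\{\zeta^+>t\}\cup\{\zeta^+\ge S\}$, and \eqref{e:z+} applies.

(b) We first show that $\P_x(\tau_U>t)\ge c\Psi(t,x)$ if $th(a)\le2c_0$ and $c_0$ is small. If $th(\delta)\le1$, apply Lemma \ref{l:iso}(c) to $B(x,\delta\wedge a)$. Otherwise $h(\delta)>h(a)/(2c_0)$, so $\delta<a/32$. By Lemmas \ref{l:key} and \ref{l:iso}(b),
\[
\P_x(\tau_U>t)\ge\P_x(\zeta^->t)-\P_x(\tau_{B(x,a/8)}\le\zeta^+\wedge t)\ge\big(c-Cth(a)\big)V(\delta)/\sqrt t,
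\]
which suffices.

Now let $th(a)\le c_0$. By (a), $\P_z(\tau_D>t)\le C\Lambda^{-1/2}$ whenever $th(\delta_D(z))>\Lambda$. The Markov property and (a) give
\[
c\Psi(t,x)\le\P_x(\tau_U>2t)\le\P_x\big(\tau_U>t,\ th(\delta_D(X_t))\le\Lambda\big)+C\Lambda^{-1/2}\Psi(t,x).
\]
Choose $\Lambda$ large.

(c) Let $t_0=c_0/h(a/2)$. For $t\le t_0$, use (b). For $t>t_0$, use (b) with $t_0$ and $a/2$. Then require $X$ to stay in the ball about $X_{t_0}$ of radius $r=\delta_D(X_{t_0})\wedge(a/2)$. Since $h(r)\le Ch(a)$, Lemma \ref{l:iso}(c) completes the proof.
\end{proof}

If $X$ is unimodal in $\R^d$, we apply Proposition \ref{p:surv} to $\wh X$ and to $D\times\R^2$, which is a Dini set with the same characteristics. Since $d+2\ge3$, {\it the proposition holds for unimodal processes with $\alpha=1$ in every dimension.}

\begin{proof}[Proof of Theorem \ref{t:surv}]
The first claim follows from parts (a) and (c) of Proposition \ref{p:surv}, with $a=R$. The ball $B_r$ has characteristics $R=r$ and $\omega(s)=s$. So the lower bound in \eqref{e:ball} follows from $\E_x\tau_{B_r}\ge t\P_x(\tau_{B_r}>t)$ with $t=1/h(r)$. The upper bound is \cite[Lemma 2.3 and Proposition 2.4]{BGR15}.
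\end{proof}

\section{Upper bound estimates}

In Sections 4 and 5, $X$ is unimodal and \eqref{e:norm} holds with $\alpha=1$. In this section $th(R)\le M$. By Theorem \ref{t:surv},
\begin{equation}\label{e:int}
\P_x(\tau_D>s)\le C\Psi(s,x)\quad(s\le t),\qquad\E_x[\tau_D\wedge t]\le Ct\Psi(t,x).
\end{equation}
The first lemma uses the standard exit decomposition, as in \cite{CKS10,BGR14}.

\begin{lemma}\label{l:off}
If $r:=|x-y|>0$ and $th(r)\le A$, then $p_D(t,x,y)\le C_A\Psi(t,x)\,p(t,r/3)$.
\end{lemma}

\begin{proof}
Let $\eta=\tau_{B(x,r/12)}\wedge(t/2)$. Then
\[
p_D(t,x,y)\le\E_x[p(t-\eta,X_\eta-y);\,\eta<\tau_D].
\]
By Lemma \ref{l:iso}(b) and \eqref{e:int},
\[
\P_x(\eta<\tau_D)\le\P_x(\tau_D>t/2)+Ch(r)\E_x[\tau_D\wedge t]\le C_A\Psi(t,x).
\]
On $\{|X_\eta-y|\ge r/2\}$, the integrand is at most $C_Ap(t,r/3)$ by Lemma \ref{l:uni}(c). On the complement, $X$ enters $B(y,r/2)$ at time $\eta$ by a jump of length at least $5r/12$. By the L\'evy system formula, this event contributes at most $j(5r/12)\E_x[\tau_D\wedge t]$. Apply \eqref{e:int} and Lemma \ref{l:uni}(c) again.
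\end{proof}

\begin{proof}[Proof of \eqref{e:fu}]
We first prove that, with $r=|x-y|>0$,
\begin{equation}\label{e:one}
p_D(t,x,y)\le C\Psi(t,x)\,p(t/2,r/24).
\end{equation}
If $th(r)\le4$, this follows from Lemmas \ref{l:off} and \ref{l:uni}(b). Otherwise put $u=1/h(r)<t/4$. For $z\in B(y,r/2)$, split the integral in
\[
p_D(t/2,x,z)\le\int p_D(u,x,v)\,p(t/2-u,v-z)\,dv
\]
at $|v-z|=r/4$. When $|v-z|<r/4$ we have $|v-x|>r/4$, so Lemma \ref{l:off} applies with $A=16$. Therefore
\begin{align*}
p_D(t/2,x,z)&\le C\Psi(u,x)\Big(p(t/2-u,r/4)+p(u,r/12)\,\P_0(|X_{t/2-u}|<r/4)\Big)\\
&\le C\Psi(u,x)\,p(t/2,r/24).
\end{align*}
In the last step we used Lemma \ref{l:uni}(c) for the first term. For the second we used $\P_0(|X_s|<r/4)\le6^d\P_0(|X_s|<r/24)$ and the semigroup property.

Splitting $\int p_D(t/2,x,z)p(t/2,z-y)dz$ at $|z-y|=r/2$ now gives
\[
p_D(t,x,y)\le C\Psi(t,x)p(t/2,r/2)+C\Psi(u,x)\,p(t/2,r/24)\,\P_0(|X_{t/2}|<r/2).
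\]
By Lemma \ref{l:uni}(a), the last probability is at most $C\sqrt{u/t}$. Since $\Psi(u,x)\le\sqrt{t/u}\,\Psi(t,x)$, \eqref{e:one} follows.

Finally, apply \eqref{e:one} to both factors in
\[
p_D(t,x,y)=\int p_D(t/2,x,z)\,p_D(t/2,y,z)\,dz,
\]
and use $\int p(t/4,\frac{x-z}{24})\,p(t/4,\frac{z-y}{24})\,dz=24^dp(t/2,\frac{x-y}{24})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(a)]
Use \eqref{e:dec} with $b=|x-y|/(96\sqrt d)$. By \eqref{e:fu} for $X^b$ and Lemma \ref{l:trunc},
\[
p_D^b(t,x,y)\le CW(b)e^{-\theta(t,b)}.
\]
In view of \eqref{e:ties}, it remains to show that $I_a^Y\le CW^Y(a)$ for $Y=Y_{a,w}$. By symmetry it suffices to treat the times $s\le t/2$ in the definition of $I_a^Y$. For these,
\[
p^Y_D(t-s,v,y)\le\int p^Y(t/4,v-v')\,p^Y_D(3t/4-s,v',y)\,dv'.
\]
So their contribution is at most
\[
\frac1t\int_0^{t/2}\P_x(\tau^Y_D>s)\,ds\cdot\sup_z\frac{\P_0(Y_{t/4}\in B(z,a))}{|B_a|}\cdot\P_y(\tau_D^Y>t/4).
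\]
Since $h^Y(a)=m^Y(a)/a^2$, \eqref{e:int} and Lemma \ref{l:uni}(a) bound this by $CW^Y(a)$.
\end{proof}

\section{Lower bound estimates}

We begin with two ways of covering a distance $a$: by one jump, and diffusively. In Lemmas \ref{l:jump} and \ref{l:diff}, $t>0$ is arbitrary and the constants depend only on $d$. The first is a variant of one-jump bounds in \cite{BGR14,GRT}.

\begin{lemma}\label{l:jump}
If $x,y\in D$ and $|x-y|\le a/2$, then
\begin{align}
I_a^X(t,x,y)&\ge ca^{-d}\,\Psi(t,x)\Psi(t,y)\,e^{-Cth(a\wedge R)},\label{e:I}\\
p_D(t,x,y)&\ge ctj(a)\,\Psi(t,x)\Psi(t,y)\,e^{-Cth(a\wedge R)}.\label{e:J}
\end{align}
\end{lemma}

\begin{proof}
In $I_a^X$, restrict $u$ and $v$ to the balls of radius $(a\wedge R)/4$ about $x$ and $y$. Proposition \ref{p:surv}(c) then gives \eqref{e:I}. For \eqref{e:J}, use \eqref{e:dec} with $b=a$ and apply \eqref{e:I} to each $Y_{a',w}$ with $a'>a$. These processes satisfy $h^{Y_{a',w}}\le h$, and $\mu_t(da',dw)\ge te^{-th(a)}\Pi(da')dw$ for $a'>a$.
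\end{proof}

\begin{lemma}\label{l:diff}
There are $\kappa\in(0,1)$ and $A_0\ge1$ with the following property. Suppose that all radii of $X$ are at most $a\le\kappa R$, and that $K:=m(a)/a^2$ satisfies $tK\ge A_0$. Then
\[
p_D(t,x,y)\ge ca^{-d}\,\Psi(t,x)\Psi(t,y)\,e^{-CtK}\qquad\text{for }x,y\in D,\ |x-y|\le a.
\]
\end{lemma}

\begin{proof}
Here $h(r)=Ka^2/r^2$ for $r\ge a$. We first prove an interior bound. Suppose that $B(w,a)\subset D$ and $|w-w'|\le a/2$. Let $T$ be the first time at which $\wh X$ is at distance at least $a$ from its starting point, and let $\varrho\in[a,2a]$ be that distance. Under $\P_w$, $X$ stays in $D$ before $T$. Given $(T,\varrho)$, the point $X_T$ is uniform in $B(w,\varrho)$. By Lemma \ref{l:iso}(b), there is $A_2$ such that $\P_w(T\le s/2)\ge1/2$ when $sK\ge A_2$. For such $s$, the strong Markov property, symmetry and Lemma \ref{l:iso}(c) give
\begin{equation}\label{e:inner}
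p_D(s,w,w')\ge\frac1{|B_{2a}|}\E_w\Big[\int_{B(w',a/2)}p_D(s-T,v,w')\,dv;\ T\le s/2\Big]\ge ca^{-d}e^{-CsK}.
\end{equation}

Put $t_1=16\Lambda/K$ and $A_1=(16\Lambda/c_0)^{1/2}$, so that $t_1h(A_1a)=c_0$. Let $\kappa=A_1^{-1}\wedge\kappa(2A_1+1)$. The inequality $t_1h(\delta)\le\Lambda$ means $\delta\ge4a$. By Proposition \ref{p:surv}(b), the set $G_x=\{u\in B(x,A_1a):\delta_D(u)\ge4a\}$ satisfies
\[
\int_{G_x}p_D(t_1,x,u)\,du\ge c\Psi(t_1,x).
\]
The same holds for $y$.

For $u\in G_x$ and $v\in G_y$, Lemma \ref{l:geo}(c) gives $\delta_D\ge2a$ on $[u,v]$. Divide this segment into $n_0=\lceil8A_1+4\rceil$ equal parts, and put a ball of radius $a/8$ about each interior division point. Choose $A_0=32\Lambda+n_0A_2$. We may then apply \eqref{e:inner} $n_0$ times, with $s=(t-2t_1)/n_0$, to get
\[
p_D(t-2t_1,u,v)\ge ca^{-d}e^{-CtK}.
\]
The semigroup property completes the proof.
\end{proof}

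We next chain these bounds, for a general unimodal $X$. Put
\[
\chi(s,a):=sa^dj(a)+{\bf 1}_{\{sm(a)\ge A_0a^2\}}.
\]
Combine \eqref{e:J} with Lemma \ref{l:diff} for $X^a$ and with $p_D(s,\cdot,\cdot)\ge e^{-sL(a)}p^a_D(s,\cdot,\cdot)$. For $a\le\kappa R$ and $z,z'\in D$ with $|z-z'|\le a/2$, this gives
\[
p_D(s,z,z')\ge ca^{-d}\chi(s,a)\,\Psi(s,z)\Psi(s,z')\,e^{-Csh(a)}.
\]

Suppose that $x$ and $y$ are joined in $D$ by a curve of length at most $b$, and let $n\ge8b/a$ be an integer. Divide the curve into $n$ equal parts. By Lemma \ref{l:geo}(b), within distance $a/8$ of each interior division point there is a ball of radius $a/64$ on which $\delta_D\ge a/64$. On these balls $\Psi(s,\cdot)^2\ge e^{-Csh(a)}$. Integrating over them with $s=t/n$, we obtain
\begin{equation}\label{e:chain}
p_D(t,x,y)\ge a^{-d}\,\Psi(t,x)\Psi(t,y)\,\big(c\chi(t/n,a)\big)^ne^{-Cth(a)}.
\end{equation}

\begin{prop}\label{p:low}
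Suppose that all radii of $X$ are at most $b$, and that $th(R)\le M$. There are $c>0$ and $\beta\ge1$, depending only on $d$ and $M$, such that for $x,y\in D$:

\noindent(a) If $|x-y|\le b/2$, then $I_b^X(t,x,y)\ge cW(b)$.

\noindent(b) If $d_D(x,y)<b\le3MR$, then $p_D(t,x,y)\ge cW(b)e^{-\beta\theta(t,b)}$.
\end{prop}

\begin{proof}
Write $m=m(b)$ and $\theta=\theta(t,b)$. Fix $\eps>0$ with $\eps\sqrt M\le\kappa$ and $\eps^{-2}\ge3A_0$. Put $A=256\eps^{-2}$, so that $A>M$.

{\it Case 1: $th(b\wedge R)>A$.} Then $b<R$ and $Ab^2<tm\le MR^2$. So $a:=\eps\sqrt{tm}$ satisfies $16b<a\le\kappa R$ and $a^2\asymp b^2+tm$. By Lemma \ref{l:diff},
\begin{equation}\label{e:case1}
p_D(s,z,z')\ge ca^{-d}\,\Psi(t,z)\Psi(t,z')\qquad\text{for }t/3\le s\le t,\ |z-z'|\le a.
\end{equation}
This proves (b).

For (a), choose $B(x',a/8)\subset D\cap B(x,a/2)$. In $I_b^X$, restrict to $s\in[t/3,2t/3]$ and $u\in B(x',a/32)$. For $|v-u|<b$ we have $\delta_D(u)\wedge\delta_D(v)\ge a/32$, and hence $\Psi(t,u)\wedge\Psi(t,v)\ge c$. Also $|v-y|\le a$. Two applications of \eqref{e:case1} give (a).

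{\it Case 2: $th(b\wedge R)\le A$.} Part (a) follows from \eqref{e:I}. For (b), note that $tm\le Ab^2$, so $\theta\ge1/A$ by \eqref{e:theta}. Put
\[
N=3M/\kappa,\qquad k=AN\vee18A_0,\qquad\Theta=k\theta\ge N,\qquad\lambda=\Theta/b.
\]
Then $1/\lambda\le b/N\le\kappa R$. By \eqref{e:theta}, $th(a)\le tm\lambda^2\le2k^2\theta$ for all $a\ge1/\lambda$. In view of \eqref{e:chain}, it suffices to find $a\in[1/\lambda,\,b\wedge\kappa R]$ and $n\ge8b/a$ with
\begin{equation}\label{e:goal}
\big(c\chi(t/n,a)\big)^n\ge e^{-C\Theta}.
\end{equation}

Since $\Gamma_b(\lambda)/\lambda^2$ is non-decreasing,
\[
k\Theta\le t\Gamma_b(\lambda)\le t\lambda^2m(1/\lambda)+\frac t2\int_{(1/\lambda,b]}e^{\lambda s}\,\Pi(ds).
\]
Suppose first that $t\lambda^2m(1/\lambda)\ge k\Theta/2$. Take $a=1/\lambda$ and $n=\lceil8\Theta\rceil\le9\Theta$. Then $(t/n)m(a)/a^2\ge k/18\ge A_0$. So $\chi(t/n,a)\ge1$, and \eqref{e:goal} holds.

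Otherwise $t\int_{(1/\lambda,b]}e^{\lambda s}\Pi(ds)\ge2\Theta$. Since $\sum_{i\ge1}e^{1-i}<2$, there is an integer $1\le i<\Theta$ with
\[
t\,\Pi\big((i/\lambda,(i+1)/\lambda]\big)\ge\Theta e^{-2i}.
\]
Take $a=(i/\lambda)\wedge\kappa R$ and $n=\lceil8b/a\rceil$. Then $a\ge i/(N\lambda)$, so $n\le9N\Theta/i$ and $(i+1)/\lambda\le2Na$. Hence
\[
\chi(t/n,a)\ge(t/n)a^dj(a)\ge c(\Theta/n)e^{-2i}\ge ce^{-2i}.
\]
The left side of \eqref{e:goal} is therefore at least $e^{-Cin}\ge e^{-9CN\Theta}$.
\end{proof}

It remains to remove the constant $\beta$ from the exponent. Fix $t,x,y$, and let $q_\beta(r)$ denote the function \eqref{e:q} with $\theta$ replaced by $\beta\theta$.

\begin{lemma}\label{l:dil}
For $\beta\ge1$ and $r>0$ we have $q_1(2\beta r)\le2q_\beta(r)$.
\end{lemma}

\begin{proof}
Put $r'=2\beta r$, $\theta=\theta(t,r)$, $\theta'=\theta(t,r')$ and $\Delta=e^{-tL(r')}-e^{-tL(r)}$. Since $W$ is non-increasing, $W(r')\Delta\le\int_{(r,r']}W\,d(e^{-tL})$. Also
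\[
e^{-tL(r')-\theta'}\le\Delta+e^{-tL(r)-\theta'}.
\]
If $\theta'\ge\beta\theta$, the claim follows.

If $\theta'<\beta\theta$, then $t\Gamma_r(\theta'/r')\le(\theta'/(2\beta\theta))^2\theta\le\theta'/2$. Since $t\Gamma_{r'}(\theta'/r')=\theta'$, we get
\[
\theta'/2\le t\,\Pi((r,r'])(\cosh\theta'-1)\le t\,\Pi((r,r'])\,\theta'e^{\theta'}/2.
\]
Therefore $e^{-tL(r)-\theta'}\le e^{-tL(r)}\,t\,\Pi((r,r'])\le\Delta$, and the claim follows again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(b) and of \eqref{e:fl}]
Use \eqref{e:dec} with $b=3d_D(x,y)$. Apply Proposition \ref{p:low}(b) to $X^b$, and Proposition \ref{p:low}(a) to each $Y_{a,w}$. With \eqref{e:ties} and Lemma \ref{l:dil}, this gives
\[
p_D(t,x,y)\ge cq_\beta(b)\ge\frac c2\,q(t,x,y;2\beta b),
\]
which is Theorem \ref{t:main}(b).

Since $\Psi_a\ge\Psi$, Theorem \ref{t:main}(a) for $\R^d$ gives $q(t,x,y;r)\ge c\Psi(t,x)\Psi(t,y)\,p(t,96\sqrt d\,r)$. Hence \eqref{e:fl} holds.
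\end{proof}

\section{Subordinate Brownian motions with scaling}

\begin{proof}[Proof of Corollary \ref{c:KM}]
Constants may now depend on $\phi$, $D$ and $T$. We use the following facts about the free process, for $t\le T$. None of them requires the hypotheses that we remove.
\begin{itemize}
\item[(i)] $p(t,r)\le Ck_c(t,r)$, and $p(t,r)\asymp\phi^{-1}(1/t)^{d/2}$ if $t\phi(r^{-2})\ge1$ \cite[Theorem 2.9]{KM}.
\item[(ii)] For $r$ in any bounded range, $p(t,r)\ge ck_{1/2}(t,r)$ and $j(r)\ge cr^{-d}H(r^{-2})$ \cite[Proposition 4.1 and Theorem 4.2]{KM}. If $\lambda_0=0$, the bound on $j$ holds for all $r$ \cite[Proposition 3.6]{M}.
\item[(iii)] $H(\lambda)\le H(s\lambda)\le s^2H(\lambda)$ for $s\ge1$, and $\phi^{-1}(2/t)\le C\phi^{-1}(1/t)$ \cite[Lemmas 2.3 and 2.4]{KM}.
\end{itemize}
Write $r=|x-y|$.

(a) We have $p_D(t,x,y)\le C\Psi(t,x)p(t,r/3)$. If $t\phi(r^{-2})\le1$, this is Lemma \ref{l:off}. Otherwise it follows from $p_D(t,x,y)\le\P_x(\tau_D>t/2)\,p(t/2,0)$, (i) and (iii). The semigroup argument at the end of the proof of \eqref{e:fu} supplies the factor $\Psi(t,y)$. The second inequality follows from (i) and (iii).

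(b) Let $r_0=\kappa(17)R$. For $r\le r_0$, use Lemma \ref{l:geo}(d), \eqref{e:fl}, (ii) and (iii). For $r>r_0$, \eqref{e:J} and (ii) give
\[
p_D(t,x,y)\ge c\Psi(t,x)\Psi(t,y)\,tr^{-d}H(r^{-2}).
\]
This term dominates the Gaussian one. Indeed, $s:=\phi^{-1}(1/t)\ge c/t$ by concavity of $\phi$, so (iii) gives
\[
s^{d/2}e^{-r^2s}\le Cr^{-d-4}s^{-2}\le Ctr^{-d}H(r^{-2}).
\]

(c) By (a) and (b), $p_D(T,x,y)\asymp\Psi(T,x)\Psi(T,y)$. So the killed semigroup at time $T$ is compact, and its ground state satisfies
\[
\varphi(x)\asymp\Psi(T,x)\asymp\phi(\delta_D(x)^{-2})^{-1/2}.
\]
Applying the semigroup at time $t-T$ to $p_D(T,\cdot,y)\asymp\varphi(\cdot)\varphi(y)$ gives the claim.
\end{proof}

\section{Examples}\label{s:ex}

\begin{example}
Let $\phi(\lambda)=\log(1+\lambda)$, let $D=\{x_d>0\}$, and let $t\le t_0<d/2$. The lift of $X$ is the corresponding subordinate Brownian motion in $\R^{d+2}$. So, for $a$ in a bounded range,
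\begin{gather*}
\Pi(da)\asymp da/a,\qquad L(a)=2\log(1/a)+O(1),\qquad m(a)\asymp a^2,\\
1+th_a(\delta)\asymp1+t\log^+(a/\delta).
\end{gather*}
Also $\theta\le2tm(a)a^{-2}(\cosh\theta-1)$, which gives $e^{-\theta(t,a)}\le Ct$. Thus the integral in \eqref{e:q} is the dominant term, and it is comparable to its part over $(r,2r)$. Theorem \ref{t:main} gives, for $0<r=|x-y|\le1$,
\[
p_D(t,x,y)\asymp t\,r^{2t-d}\Big(1+t\log^+\frac r{x_d}\Big)^{-1/2}\Big(1+t\log^+\frac r{y_d}\Big)^{-1/2}.
\]
In the same way, $p(t,r)\asymp tr^{2t-d}$. The exponent $2t-d$ is the same on both sides, whereas the estimates of \cite{CKK} for processes of this type have different constants in the two exponents.

Now fix $t$, take $x=re_d$ and $y=2re_d$, and let $r\to0$. Then $p_D(t,x,y)\asymp p(t,cr)$ for every fixed $c>0$, while $\Psi(t,x)\Psi(t,y)\asymp1/\log(1/r)$. So no bound of the form $p_D(t,x,y)\le C\Psi(t,x)\Psi(t,y)\,p(t,c|x-y|)$ holds, and a change of time is necessary in \eqref{e:fu}.
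\end{example}

\begin{example}
For Brownian motion with $\sigma=1$ in the same half-space,
\[
p_D(1,x,y)=(1-e^{-x_dy_d})\,p(1,|x-y|).
\]
Take $x=e_d/k$ and $y=ke_d$. The first factor is constant, while $\Psi(1,x)\Psi(1,y)\to0$ as $k\to\infty$. So a change of distance is necessary in \eqref{e:fu}.
\end{example}

\begin{example}
Let $D=\R\times(-1,1)$, $\sigma=1$ and $\Pi=\sum_{k\ge1}k^{-2}\delta_{a_k}$, where $a_1=2$ and $a_{k+1}=a_k^2$. Take $t=1$, $x=0$ and $y=(3a_k,0)$. We bound $p_D(1,x,y)$ by dividing the paths into three classes.

Paths with a radius greater than $a_k$ contribute at most $j(a_k)\le Ca_k^{-4}$. Paths with at least two jumps of radius $a_k$ contribute at most $Ca_k^{-3}$. Indeed, the first such jump lands in $D$ with probability at most $C/a_k$, and the second has density at most $Ca_k^{-2}$. The remaining paths contribute at most $p^{a_{k-1}}(1,2a_k)\le Ce^{-ca_{k-1}}$, by the exponential moment bound with $\lambda=1/a_{k-1}$. Hence
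\[
p_D(1,x,y)\le Ca_k^{-3}.
\]

On the other hand, fix $A\ge1$ and an integer $n>3A+2$. Keeping the paths with exactly $n$ jumps, all of radius $a_k$, gives $p(1,3Aa_k)\ge c_Ak^{-2n}a_k^{-2}$. Since $\Psi(1,x)\Psi(1,y)$ is constant and $k^{2n}/a_k\to0$, the bound \eqref{e:fl} fails for large $k$, whatever the constants. So the restriction on $d_D$ cannot be removed from \eqref{e:fl}, nor from Theorem \ref{t:main}(b).
\end{example}

\end{document}
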